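\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\noindent{\bf\large Oscillation lengths in the scheme of mass mixings with any number of neutrinos, and the conditions under which extra states can evade their sum rule}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent Abstract

\medskip
Beshtoev suggested that a fourth neutrino could free the three oscillation lengths from their sum rule and leave room for a large $\theta_{13}$. We determine when this is possible, for any number of neutrinos and without assuming small active--sterile mixing.

Suppose that a survival probability contains two non-resonant oscillations with amplitudes $a$ and $b$. A third oscillation, at the sum or difference frequency, can be absent if and only if $\sqrt a+\sqrt b\le1$. In an explicit region, which contains the reactor values, its amplitude is at least $ab/(1+\sqrt{1-a-b})^2$. This is exactly the three-neutrino value, so no set of sterile states can remove or weaken the $\Delta m^2_{32}$ oscillation while keeping the other two.

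We also find all angles for which the three flavour transitions can be exact two-flavour oscillations with independent lengths. Four or five neutrinos realize every allowed case, and further states never help.

\section{Introduction}

Neutrino oscillations were proposed by analogy with neutral kaons and were later extended to the mixing of flavours \cite{PMNS}. Three neutrinos of momentum $p$ have the oscillation lengths $L_{ij}=4\pi p/|m_i^2-m_j^2|$. These obey the sum rule
\begin{equation}\label{sum}
\frac1{L_{23}}=\left|\frac1{L_{13}}\pm\frac1{L_{12}}\right| ,
\end{equation}
so that $L_{12}\gg L_{23}$ implies $L_{13}\approx L_{23}$.

Beshtoev \cite{B} assigned a separate $2\times2$ mass matrix to each pair of flavours and concluded that $L_{13}$ may exceed $L_{23}$. He suggested that a fourth neutrino would permit this, and that a sizeable $\theta_{13}$ might then appear at longer distances. No four-neutrino mass matrix was constructed. Equation (\ref{sum}) is an identity for any three masses. With four or more masses, however, the observed lengths may belong to pairs of states that do not form a triangle. Whether extra states can evade (\ref{sum}) is therefore a real question.

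Since then $\theta_{13}$ has been measured precisely \cite{DB}. JUNO now observes the solar and atmospheric oscillations in one spectrum \cite{JUNO}, and a test of the sum rule is part of its programme \cite{YB}. The closest theoretical work restricts the extra states. The unitarity test of Qian et al.\ \cite{Qian} assumes three light states, with the sterile oscillations averaged out. The recent analyses \cite{GG,dH} allow splittings comparable to the known ones, but for a single sterile state. The relations of \cite{GZ} allow any number of sterile states, but at short baselines and for small mixing. Exact two-flavour formulas with one common length are well known \cite{BGG}.

We make none of these restrictions. Each observed oscillation may be produced by arbitrarily many pairs of states. Section 2 treats a single pair of flavours. Section 3.1 decides when the pairwise description of \cite{B} comes from a mass matrix (Theorem 1). Section 3.2 contains the main result, a sharp form of the sum rule for a survival probability that is valid for every number of neutrinos (Theorem 2). Section 4 applies both theorems to the measured parameters.

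\section{Vacuum oscillations of two flavours in the presence of $N$ mass states}

Let $M$ be the mass matrix of $N$ relativistic neutrinos, three of them active. We label the flavours $e,\mu,\tau$ by $1,2,3$ and put $x=L/2p$. The distinct eigenvalues $\lambda$ of $M^\dagger M$ will be called levels. Let $E(\lambda)$ be the active $3\times3$ block of the projector onto the level $\lambda$. Then
\begin{equation}\label{P}
P(\nu_\alpha\to\nu_\beta)=\Big|\sum_\lambda E_{\beta\alpha}(\lambda)e^{-i\lambda x}\Big|^2 ,
\end{equation}
\begin{equation}\label{E}
E(\lambda)\ge0,\qquad \sum_\lambda E(\lambda)=1,\qquad N\ge\sum_\lambda \operatorname{rank}E(\lambda).
\end{equation}

Conversely, any finite family of positive semidefinite matrices with sum $1$ occurs with $N=\sum\operatorname{rank}E(\lambda)$. This is the standard unitary dilation. Write each $E(\lambda)$ as a sum of $\operatorname{rank}E(\lambda)$ terms $ff^\dagger$. The columns $f$ form a $3\times N$ matrix with orthonormal rows, which can be completed to a unitary matrix $U$. A common shift makes all levels positive, and we take $M=U\operatorname{diag}(\sqrt\lambda)U^\dagger$. If the $E(\lambda)$ are real, $M$ can be taken real and symmetric, as in \cite{B}.

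Suppose now that one transition has the two-flavour form for all $x$:
\begin{equation}\label{two}
P(\nu_\alpha\to\nu_\beta)=\sigma_{\alpha\beta}^2\sin^2\frac{\Delta_{\alpha\beta}x}{2},\qquad
\sigma_{\alpha\beta}=\sin2\theta_{\alpha\beta}>0,\qquad \Delta_{\alpha\beta}=\frac{4\pi p}{L_{\alpha\beta}} .
\end{equation}
Let $\lambda_-$ and $\lambda_+$ be the lowest and highest levels with $E_{\beta\alpha}\ne0$. The highest frequency in (\ref{P}) is $\lambda_+-\lambda_-$. Its coefficient is a single nonzero product, so $\lambda_+-\lambda_-=\Delta_{\alpha\beta}$.

The amplitude vanishes at $x=2\pi n/\Delta_{\alpha\beta}$ for every integer $n$, that is,
$$
\sum_\lambda E_{\beta\alpha}(\lambda)z_\lambda^n=0,\qquad z_\lambda=e^{-2\pi i\lambda/\Delta_{\alpha\beta}} .
$$
By the Vandermonde determinant, the coefficients that share a value of $z_\lambda$ sum to zero. In the interval $[\lambda_-,\lambda_+]$ only the two endpoints share a value. Hence $E_{\beta\alpha}$ vanishes at every other level, and
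\begin{equation}\label{lines}
E_{\beta\alpha}(\lambda_+)=-E_{\beta\alpha}(\lambda_-),\qquad |E_{\beta\alpha}(\lambda_\pm)|=\tfrac12\sigma_{\alpha\beta}.
\end{equation}
Thus, whatever $N$ is, a two-flavour formula involves exactly two levels.

\section{Vacuum oscillations of $\nu_e,\nu_\mu,\nu_\tau$ with any number of additional neutrinos}

\subsection{The case of three transitions with independent lengths}

We require (\ref{two}) for all three pairs of flavours. The $\theta_{\alpha\beta}$ are then the effective angles of \cite{B}, not the angles of the standard parametrization. With $\alpha,\beta,\gamma$ distinct, define positive numbers $v_\alpha$ by
\begin{equation}\label{v}
v_\alpha^2=\frac{\sigma_{\alpha\beta}\sigma_{\alpha\gamma}}{2\sigma_{\beta\gamma}},\qquad V=v_1^2+v_2^2+v_3^2 .
\end{equation}
They satisfy $2v_\alpha v_\beta=\sigma_{\alpha\beta}$. If $v_\alpha$ is the largest of the three, put
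\begin{equation}\label{R}
R=\begin{cases}V, & v_\alpha^2\le v_\beta^2+v_\gamma^2,\\[2pt]
\sqrt{\sigma_{\alpha\beta}^2+\sigma_{\alpha\gamma}^2}, & v_\alpha^2> v_\beta^2+v_\gamma^2 .\end{cases}
\end{equation}
Since $\sigma_{\alpha\beta}^2+\sigma_{\alpha\gamma}^2=4v_\alpha^2(v_\beta^2+v_\gamma^2)\le V^2$, we always have $R\le V$.

\medskip\noindent{\it An auxiliary matrix.} Call a Hermitian $3\times3$ matrix $F$ admissible if $0\le F\le1$ and its off-diagonal entries have moduli $\sigma_{\alpha\beta}/2$. We show that an admissible matrix exists exactly when $R\le1$. This step is a form of the known problem of minimizing the norm of a $3\times3$ Hermitian matrix over its diagonal \cite{KV}. We include a proof.

Let $F$ be admissible. Then $K=2F-1$ has norm at most $1$ and off-diagonal moduli $\sigma_{\alpha\beta}$. Its rows have length at most $1$, which gives $R\le1$ in the second case of (\ref{R}).

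In the first case, the symmetric matrix with entries
$$
T_{\alpha\alpha}=0,\qquad T_{\alpha\beta}=\frac{v_\alpha^2+v_\beta^2-v_\gamma^2}{2v_\alpha v_\beta}
$$
is entrywise nonnegative and satisfies $Tv=v$. By the Perron--Frobenius theorem, $\|T\|=1$. Let $W$ have zero diagonal and entries $W_{\alpha\beta}=T_{\alpha\beta}K_{\alpha\beta}/\sigma_{\alpha\beta}$. It is Hermitian and traceless, and $\|W\|\le\|T\|=1$. For a traceless Hermitian $3\times3$ matrix, the moduli of the eigenvalues add up to twice the largest modulus. Therefore
$$
2V=2\sum_{\alpha<\beta}T_{\alpha\beta}\sigma_{\alpha\beta}=\operatorname{tr}WK\le2 ,
$$
and again $R\le1$.

Conversely, if $V\le1$, then $F=vv^T$ is admissible and has rank one. If $R\le1<V$, the second case of (\ref{R}) applies. Take the real symmetric matrix $K$ with off-diagonal entries $\sigma_{12},\sigma_{13},\sigma_{23}$ and diagonal
$$
K_{\alpha\alpha}=0,\qquad K_{\beta\beta}=-2v_\gamma^2,\qquad K_{\gamma\gamma}=-2v_\beta^2 .
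$$
In the order $\alpha,\beta,\gamma$, the plane spanned by $(1,0,0)$ and $(0,v_\beta,v_\gamma)$ is invariant under $K$, with eigenvalues $\pm R$. The third eigenvalue is the trace, $-2(v_\beta^2+v_\gamma^2)$, which lies in $(-R,0)$. Hence $F=(K+R)/2$ is admissible and has rank two.

\medskip\noindent{\it Construction of the mass matrix.} Take one of these two matrices $F$. Put $G=1-F$ and $h_{\alpha\beta}=\sigma_{\alpha\beta}/2$. We split $G$ into three rank-one matrices $G^{\alpha\beta}$, each supported on one pair of flavours, where it equals
$$
\begin{pmatrix}t_{\alpha\beta}&-h_{\alpha\beta}\\-h_{\alpha\beta}&t_{\beta\alpha}\end{pmatrix}.
$$
For this we need positive numbers with $t_{\alpha\beta}t_{\beta\alpha}=h_{\alpha\beta}^2$ and $t_{\alpha\beta}+t_{\alpha\gamma}=G_{\alpha\alpha}$. Splittings into $2\times2$ blocks are studied in general in \cite{BCPT}.

Let $y$ be the positive Perron vector of $F$, so that $Gy$ has nonnegative components. The numbers $t^*_{\alpha\beta}=h_{\alpha\beta}y_\beta/y_\alpha$ have the required products and satisfy $t^*_{\alpha\beta}+t^*_{\alpha\gamma}\le G_{\alpha\alpha}$. For $t_{12}\in[t^*_{12},G_{11}]$, define in turn
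$$
t_{21}=\frac{h_{12}^2}{t_{12}},\quad t_{23}=G_{22}-t_{21},\quad t_{32}=\frac{h_{23}^2}{t_{23}},\quad
t_{31}=G_{33}-t_{32},\quad t_{13}=\frac{h_{13}^2}{t_{31}} .
$$
Successively we get $t_{21}\le t^*_{21}$, $t_{23}\ge t^*_{23}$, $t_{32}\le t^*_{32}$, $t_{31}\ge t^*_{31}$ and $t_{13}\le t^*_{13}$. So $t_{12}\mapsto G_{11}-t_{13}$ maps the interval continuously into itself. A fixed point gives the splitting.

Now set $E(\lambda_0)=F$ and $E(\lambda_0+\Delta_{\alpha\beta})=G^{\alpha\beta}$, adding the matrices if two levels coincide. Then (\ref{two}) holds for all three pairs, with arbitrary lengths, and $3+\operatorname{rank}F$ neutrinos suffice.

\medskip\noindent{\it Necessity.} Consider any mass matrix that satisfies (\ref{two}) for the three pairs. By (\ref{lines}), the matrices $E(\lambda)$ have in total six nonzero entries above the diagonal. A matrix with exactly two of them has rank at least two, because in a rank-one matrix two such entries force the third.

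Suppose first that no $E(\lambda)$ has three such entries. Then $N\ge6$ by (\ref{E}). Each $E(\lambda)$ can be conjugated by its own diagonal unitary matrix so that its off-diagonal entries become nonpositive. Adding the results gives $1-\hat\sigma\ge0$, where $\hat\sigma$ has zero diagonal and off-diagonal entries $\sigma_{\alpha\beta}$. By Perron--Frobenius, $\|\hat\sigma\|\le1$. So $(1+\hat\sigma)/2$ is admissible, and $R\le1$.

Suppose instead that some $E(\lambda_0)$ has all three entries. It is itself admissible, so $R\le1$. Unless the three lengths are equal, the other three entries occupy two or three further levels, of total rank at least three. Thus $N\ge3+\operatorname{rank}E(\lambda_0)$. If $E(\lambda_0)$ has rank one, its diagonal entries are the $v_\alpha^2$, and $V=\operatorname{tr}E(\lambda_0)\le1$. We have proved the following.

\medskip\noindent{\bf Theorem 1.} {\it Fix three positive amplitudes $\sigma_{\alpha\beta}$ and three lengths $L_{\alpha\beta}$ that are not all equal. The least number of neutrinos for which (\ref{two}) holds in all three channels is four if $V\le1$, and five if $R\le1<V$. If $R>1$, no finite number suffices.}

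\medskip
For example, three equal angles are allowed exactly up to $\sin2\theta=2/3$, or $\theta\simeq20.9^\circ$. The limit is reached by
$$
U=\frac1{\sqrt3}\begin{pmatrix}1&1&1&0\\1&-1&0&1\\1&0&-1&-1\\0&1&-1&1\end{pmatrix},
$$
with squared masses $m_0^2$, $m_0^2+\Delta_{12}$, $m_0^2+\Delta_{13}$ and $m_0^2+\Delta_{23}$.

\subsection{The case of a survival probability with two given lengths}

Reactor experiments measure a survival probability, and here we assume no two-flavour form. Fix a flavour $\alpha$ and give the level $\lambda_i$ the weight $q_i=E_{\alpha\alpha}(\lambda_i)$. Then
\begin{equation}\label{surv}
P(\nu_\alpha\to\nu_\alpha)=1-\sum_{i<j}4q_iq_j\sin^2\frac{(\lambda_i-\lambda_j)x}{2},\qquad \sum_iq_i=1 .
\end{equation}
The strength of a frequency window is the sum of $4q_iq_j$ over the pairs with $|\lambda_i-\lambda_j|$ in that window. It is determined by the function (\ref{surv}).

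Choose frequencies $\Delta_a,\Delta_b>0$ and a half-width $w\ge0$. Let
\begin{itemize}
\item $a>0$ be the strength within $w$ of $\Delta_a$;
\item $b>0$ be the strength within $w$ of $\Delta_b$;
\item $c$ be the total strength within $2w$ of $\Delta_a+\Delta_b$ or of $|\Delta_a-\Delta_b|$.
\end{itemize}
Thus $c$ is the strength at the lengths given by the sum rule (\ref{sum}). Allowing $w>0$ covers models that split an oscillation into many nearby ones.

We assume that the windows are non-resonant:
\begin{equation}\label{nr}
|\Delta_a-\Delta_b|>2w,\qquad |k\Delta_a+l\Delta_b|>11w ,
\end{equation}
for all integers $k,l$ with $|k|+|l|$ odd and at most $11$. For $w=0$ this excludes finitely many ratios $\Delta_b/\Delta_a$. It holds whenever $\Delta_b\ge11\Delta_a$ and $w<\Delta_a/11$.

Form a graph whose vertices are the levels of positive weight. Join two levels by a red edge if their distance lies in the first window, and by a blue edge if it lies in the second. The sums of $q_iq_j$ over red and blue edges are $a/4$ and $b/4$. By (\ref{nr}), no edge has both colours. There is also no odd cycle of length at most $11$, since the signed steps around it could not add up to zero.

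Call a pair of vertices green if some vertex is joined to one of them in red and to the other in blue. Let $g$ be the sum of $q_iq_j$ over green pairs. The distance of a green pair lies in the third window, so
\begin{equation}\label{cg}
c\ge4g .
\end{equation}

We shall use the weighted Mantel theorem of Motzkin and Straus \cite{MS}. In a triangle-free graph with nonnegative vertex weights of total $m$, the sum over edges of the product of the two end weights is at most $m^2/4$.

\medskip\noindent{\it Reduction to a bipartite graph.} We shift weights, in the spirit of the proof in \cite{MS}. If the graph is not bipartite, take a shortest odd cycle. It has length at least $13$. Distances along it equal distances in the graph, because a shortcut together with one of the two arcs would give a shorter odd closed walk.

The four vertices at positions $0,3,6,9$ on the cycle are therefore at mutual distance at least three. No two of them form a red, blue or green pair. Consequently $\sum q_i$, $a$, $b$ and $g$ are affine functions of these four weights. There is a nonzero variation of the four weights that preserves $\sum q_i$, $a$ and $b$. Choose its sign so that $g$ does not increase, and follow it until a weight vanishes. This must happen, since the components of the variation sum to zero.

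Delete the vertices of zero weight. This creates no cycles and no green pairs. After finitely many such steps we reach a bipartite graph with the same $a$ and $b$, for which (\ref{cg}) still holds with the original $c$.

\medskip\noindent{\it The inequality for a bipartite graph.} Let the two sides have weights $X=(1+u)/2$ and $Y=(1-u)/2$, with $u\ge0$. Call a pair of vertices on opposite sides a gap if it is not an edge. The sum of $q_iq_j$ over the gaps is $D=XY-(a+b)/4\ge0$. Hence $a+b\le1$, and
\begin{equation}\label{kappa}
D=\frac{\kappa^2-u^2}{4},\qquad 0\le u\le\kappa,\qquad \kappa=\sqrt{1-a-b}.
\end{equation}

Expand the product of the red and blue sums:
\begin{equation}\label{prod}
\frac{ab}{16}=\sum_{ij\ \rm red}\ \sum_{i'j'\ \rm blue}q_iq_jq_{i'}q_{j'} .
\end{equation}
Here $i,i'$ lie on the first side and $j,j'$ on the second. We divide the terms into two classes.

The first class consists of the terms in which $\{i,i'\}$ or $\{j,j'\}$ is green. Let $d^a_k$ and $d^b_k$ be the total weights of the red and blue neighbours of a vertex $k$, so that $d^a_k+d^b_k\le X$. The terms in which a given green pair $\{k,l\}$ occurs as $\{i,i'\}$ or $\{j,j'\}$ add up to
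\begin{equation}\label{green}
q_kq_l\,(d^a_kd^b_l+d^b_kd^a_l)\le q_kq_l\,(d^a_k+d^b_k)(d^a_l+d^b_l)\le X^2q_kq_l .
\end{equation}
So the first class contributes at most $X^2g$.

In a term of the second class, neither pair is green. Then $i\ne i'$, since otherwise $\{j,j'\}$ would be green, and likewise $j\ne j'$. Moreover, $ij'$ is a gap. If it were red, $\{i,i'\}$ would be green, and if it were blue, $\{j,j'\}$ would be green. In the same way $i'j$ is a gap.

Define an auxiliary graph whose vertices are the gaps $(i,j)$, with weights $q_iq_j$. Join $(i_1,j_1)$ to $(i_2,j_2)$ when $i_1j_2$ and $i_2j_1$ are edges of different colours and neither $\{i_1,i_2\}$ nor $\{j_1,j_2\}$ is green. Each term of the second class is the product of the end weights of an auxiliary edge, and different terms give different edges.

The auxiliary graph has no triangle. Suppose that $(i_1,j_1)$, $(i_2,j_2)$, $(i_3,j_3)$ formed one. Then $i_rj_s$ would be an edge for all $r\ne s$, and no pair among the $i$'s or among the $j$'s would be green. In the sequence of edges
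$$
i_1j_2,\qquad i_3j_2,\qquad i_3j_1,\qquad i_2j_1 ,
$$
consecutive edges share a vertex, and their other ends do not form a green pair. All four would therefore have the same colour. But the first and the last have different colours by definition.

By the weighted Mantel theorem, the second class contributes at most $D^2/4$. Thus $ab/16\le X^2g+D^2/4$. With (\ref{cg}) and (\ref{kappa}), this gives
\begin{equation}\label{main}
ab\le(1+u)^2c+\tfrac14(\kappa^2-u^2)^2\qquad\text{for some }u\in[0,\kappa].
\end{equation}

\medskip\noindent{\it When the third oscillation can be absent.} If $c=0$, then (\ref{main}) gives $2\sqrt{ab}\le1-a-b$, that is, $\sqrt a+\sqrt b\le1$.

Conversely, assume this inequality and take the four levels
$$
\lambda_0,\qquad\lambda_0+\Delta_a,\qquad\lambda_0+\Lambda,\qquad\lambda_0+\Lambda+\Delta_b .
$$
Give the first two the weights $\sqrt a/2$. Give the last two the roots of $q^2-(1-\sqrt a)q+b/4=0$, which are real and positive. Their square roots, with those of the first two weights, form a unit vector and hence a row of an orthogonal mixing matrix. For large $\Lambda$, the differences between the two pairs lie above all the windows. By (\ref{nr}), neither $\Delta_a$ nor $\Delta_b$ lies in the third window. So the strengths are $a$, $b$ and $c=0$.

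\medskip\noindent{\it The minimal strength of the third oscillation.} The three levels $\lambda_0$, $\lambda_0+\Delta_a$, $\lambda_0+\Delta_b$ with weights
\begin{equation}\label{three}
\frac{1+\kappa}{2},\qquad\frac{a}{2(1+\kappa)},\qquad\frac{b}{2(1+\kappa)}
\end{equation}
have strengths $a$, $b$ and
\begin{equation}\label{c0}
c_0=\frac{ab}{(1+\kappa)^2}.
\end{equation}
We show that no model has a smaller $c$ when
\begin{equation}\label{cond}
(2+\kappa)\,c_0\ge\tfrac{8}{27}\,\kappa^3 .
\end{equation}

Suppose that $c\le c_0$ and that $u<\kappa$ in (\ref{main}). Insert $ab=(1+\kappa)^2c_0$ and divide by $\kappa-u$. This gives
$$
(2+\kappa+u)\,c_0\le\tfrac14(\kappa-u)(\kappa+u)^2\le\tfrac8{27}\kappa^3 .
$$
For $u>0$ the left side exceeds $(2+\kappa)c_0$. For $u=0$ the last inequality is strict. Either case contradicts (\ref{cond}). Hence $u=\kappa$, and then (\ref{main}) gives $c\ge c_0$.

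Finally, let $c=c_0$ and $\kappa>0$. We have just seen that $u=\kappa$, so $D=0$ and the reduced graph is complete bipartite. Then no reduction step took place. Indeed, the vertices at positions $1$ and $4$ of the last odd cycle used would have survived at distance at least three.

Equality must also hold in (\ref{green}) for every green pair, so both of its vertices have neighbourhoods of weight $X$. As $X>Y$, green pairs occur only on the lighter side. Each vertex of the lighter side therefore has edges of a single colour. This splits the levels into three groups with the weights (\ref{three}), and completes the proof of the following result.

\medskip\noindent{\bf Theorem 2.} {\it Let the windows satisfy (\ref{nr}). For any number of neutrinos and any mass matrix, $a+b\le1$ and
\begin{equation}\label{bound}
c\ \ge\ \min_{0\le u\le\kappa}\frac{ab-\frac14(\kappa^2-u^2)^2}{(1+u)^2},\qquad\kappa=\sqrt{1-a-b}.
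\end{equation}

(i) A model with strengths $a$, $b$ and $c=0$ exists if and only if $\sqrt a+\sqrt b\le1$. Four neutrinos then suffice.

(ii) If (\ref{cond}) holds, the minimum of $c$ over all models is $ab/(1+\kappa)^2$, and three neutrinos attain it.

(iii) If (\ref{cond}) holds and $\kappa>0$, then in every model attaining the minimum the levels of positive weight form three groups with total weights (\ref{three}). Every level of the first group is at a distance within $w$ of $\Delta_a$ from every level of the second, and within $w$ of $\Delta_b$ from every level of the third.}

\medskip
The bound (\ref{bound}) is continuous in $a,b$ and independent of $N$. By truncation it also holds for infinite discrete towers of states.

\section{Analysis of present oscillation data by means of these results}

\subsection{Analysis of the transitions between flavours}

Theorem 1 confirms part of the proposal in \cite{B}. Four neutrinos can give three independent lengths, while three neutrinos satisfy the pairwise formulas only if all lengths are equal. With four neutrinos and unequal lengths, $V\le1$ even bounds the third angle from below:
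$$
\sin2\theta_{13}>\tfrac12\sin2\theta_{12}\sin2\theta_{23}.
$$

However, every realization has $\sin^22\theta_{12}+\sin^22\theta_{23}\le R^2\le1$. The values used in \cite{B} are $0.86$ and $1.0$. With these values, no finite mass matrix reproduces the three pairwise formulas, for any lengths and any nonzero $\theta_{13}$.

\subsection{Analysis of the $\bar\nu_e$ survival probability}

From now on the angles are the standard ones. JUNO \cite{JUNO} and Daya Bay \cite{DB} report
$$
\sin^2\theta_{12}=0.3036\pm0.0064,\qquad \sin^22\theta_{13}=0.0851\pm0.0024,
$$
with $\Delta m^2_{21}\simeq7.39\times10^{-5}\,{\rm eV}^2$ and $|\Delta m^2_{31}|\simeq2.5\times10^{-3}\,{\rm eV}^2$.

Take these two splittings as $\Delta_a$ and $\Delta_b$. Their ratio exceeds $11$, so (\ref{nr}) holds for $w\le6.7\times10^{-6}\,{\rm eV}^2$. The central values give
$$
a=\cos^4\theta_{13}\sin^22\theta_{12}\simeq0.809,\qquad b=\cos^2\theta_{12}\sin^22\theta_{13}\simeq0.0593 .
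$$
Then $\sqrt a+\sqrt b\simeq1.14$ and $\kappa\simeq0.363$. The two sides of (\ref{cond}) are $0.061$ and $0.014$. Every model that contains these two oscillations therefore has
\begin{equation}\label{num}
c\ \ge\ c_0=\sin^2\theta_{12}\sin^22\theta_{13}\simeq0.0258 ,
\end{equation}
which is the full three-neutrino amplitude of the $\Delta m^2_{32}$ term.

This conclusion is stable under the experimental errors. Increasing $a$ or $b$ increases $c_0$ and preserves (\ref{cond}). At $a=0.77$ and $b=0.05$, the two sides of (\ref{cond}) are $0.046$ and $0.023$. So $a\ge0.77$ and $b\ge0.05$ already imply $c>0.018$. These limits cover variations of both inputs by three standard deviations.

Daya Bay does not resolve the atmospheric oscillation into components and measures only its total strength, $0.0851$. The theorem also applies to this information. At $a=0.809$, any narrow window with $b>0.0593$ would force $c>0.0258$, and the total would be exceeded. Hence no model can place more than about $70\%$ of the atmospheric strength in one window of the above width.

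At the same $a$, the third oscillation could be removed only if $b\le(1-\sqrt a)^2\simeq0.010$. Extra neutrinos can thus evade the sum rule in this channel only when the second oscillation is weak. This is the reverse of the situation sought in \cite{B}.

\subsection{Remarks about the scope of the results}

The strengths $a,b,c$ refer to the vacuum probability at all $L/p$. Experiments cover a finite range, and the numbers above come from three-neutrino fits. Equation (\ref{num}) is a constraint on every model that has those strengths, and we attach no confidence level to it. It counts the sum and difference frequencies together, so it does not select a mass ordering.

Theorem 2 relates lengths within one survival probability. Survival data alone cannot relate the lengths of $\nu_e$ to those of $\nu_\mu$, because the two flavours could occupy disjoint sets of levels. The link comes from appearance. By positivity of $E(\lambda)$, every frequency present in $P(\nu_\mu\to\nu_e)$ is present in both survival probabilities.

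When $\sqrt a+\sqrt b>1$ but (\ref{cond}) fails, the bound (\ref{bound}) is valid and strictly positive. We have not determined the exact minimum of $c$ in that intermediate region. The reactor values lie outside it.

\section{Conclusion}

We have determined when additional neutrinos can make the oscillation lengths independent. For three pairwise transitions this is possible exactly when $R\le1$, and four or five neutrinos are then enough. For a survival probability with two non-resonant oscillations, the oscillation required by the sum rule can be absent exactly when $\sqrt a+\sqrt b\le1$.

The reactor amplitudes lie beyond this threshold, in a region where three neutrinos give the smallest possible third amplitude. At these amplitudes, both the sum rule and the minimal strength of the $\Delta m^2_{32}$ oscillation follow from unitary propagation, whatever the number of neutrinos.

\end{document}
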